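\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\grS}{\mathfrak S}
\newcommand{\suma}{\sum_{\substack{a=1\\ (a,q)=1}}^{q}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\card}{card}

\begin{document}
\title[Microsquares and divisor sums]{Two squares and a microsquare:\\
a short proof of Wooley's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Wooley's bound for the number of integers,
satisfying the usual conditions modulo $8$, that are not the sum of two squares
and the square of an integer of logarithmic size. The circle method is replaced
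by Jacobi's two-square formula and one application of the large sieve. The bound
obtained is slightly sharper than the original, and holds in a longer range.
\end{abstract}
\maketitle

\section{Introduction}
Call a natural number $n$ \emph{eligible} if $4\nmid n$ and
$n\not\equiv 7\pmod 8$. By Gauss's three-square theorem, the equation
\begin{equation}\label{1.1}
n=x_1^2+x_2^2+x_3^2
\end{equation}
is soluble in integers for each eligible $n$. Linnik \cite[Chapter XI]{Lin}
predicted that very little is needed of the third variable.

\begin{conjecture}[Linnik]
Fix $\varepsilon>0$. For every large enough odd, squarefree and eligible $n$,
some integral solution of \eqref{1.1} has $|x_3|\le n^\varepsilon$.
\end{conjecture}

For squarefree $n\equiv 3\pmod 8$, Humphries and Radziwi{\l}{\l} \cite{HR} obtain
$|x_3|\le n^{4/9+\varepsilon}$. Wooley \cite{Woo} showed that a power of $\log n$
suffices outside a small exceptional set, and it is his estimate for this set
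that we prove here by simpler means.

As in \cite{Woo}, let $R(n;Y)$ count the solutions of \eqref{1.1} in positive
integers with $x_3\le Y$, and let $E(X;Y)$ count the eligible $n\in(X/2,X]$ with
$R(n;Y)=0$.

\begin{theorem}\label{thm}
Fix $\delta$ with $0<\delta<1$, and let $X$ be large. Uniformly for
$2\log X\le Y\le(\log X)^{1+\delta}$, we have
\[
E(X;Y)\ll XY^{-1}(\log X)\Bigl(\log\frac{Y}{\log X}\Bigr)^2.
\]
\end{theorem}

Since $\log(Y/\log X)\le\log\log X$ in this range, the main theorem of \cite{Woo}
follows in full.

\begin{corollary}[{Wooley \cite[Theorem 1.2]{Woo}}]\label{cor}
If $0<\delta<\frac16$ and
\[
(\log X)(\log\log X)^2\le Y\le(\log X)^{1+\delta},
\]
then $E(X;Y)\ll XY^{-1}(\log X)(\log\log X)^2$.
\end{corollary}

Wooley's proof uses the circle method. It requires major arc approximations to
quadratic Weyl sums, a singular integral, an evaluation of the singular series at
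prime powers, a mean square comparison of two truncations of that series, a Weyl
estimate free of logarithms, and a pruning lemma.

Recently Sun and Zhao \cite{SZ} showed that almost all eligible $n$ are
represented with $0<x_3<\Psi(n)\sqrt{\log n}$, for any $\Psi(n)\to\infty$, and
that this scale is optimal. They use Hooley's weights and the $W$-trick, together
with known asymptotic formulae for shifted convolutions of the two-square
function in arithmetic progressions. Their theorem bounds the exceptional set by
$o(X)$, and so does not contain Corollary \ref{cor}. Our argument, for its part,
does not reach their scale.

The idea of our proof is as follows. By Jacobi's formula and the symmetry of
divisors, the number of representations of $n-y^2$ as a sum of two squares is
essentially a sum over divisors of size at most $\sqrt X$. For $n$ in an interval
of length $X/\log X$, the point of truncation may be held fixed (\S2). After
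averaging over $y$, one then has a trigonometric polynomial in $n$ whose
frequencies are Farey fractions of order at most $\sqrt X$. We compare this with
a positive Euler product (\S3), and the large sieve bounds the whole difference
in one step (\S4). No Weyl estimates or shifted convolution sums occur.

The ingredients have known origins. From \cite{Woo} we retain the multiplicative
truncation of the singular series, and the use of Cauchy's inequality with an
exponential sum over the exceptional set. Cutting Jacobi's sum near the square
root, and treating the middle divisors separately, is familiar from work of
Hooley \cite{Hoo}. The choice of the parity of $y$ is also made in
\cite[\S2]{SZ}. The identity \eqref{2.5} is a finite form of an expansion of
Ramanujan \cite{Ram}. Lemma \ref{lem:sieve} is a crude case of the weighted large
sieve of Montgomery and Vaughan \cite{MV}, and we prove it by Gallagher's method
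\cite{Gal}.

Throughout, $X$ is large in terms of $\delta$, and $p$ is a prime. We write
$e(z)=e^{2\pi iz}$, and use $\tau$ for the divisor function and $\chi$ for the
non-principal character modulo $4$. Jacobi's formula \cite[Theorem 278]{HW}
states that, for $m\ge1$,
\begin{equation}\label{1.2}
\card\{(x_1,x_2)\in\mathbb Z^2:x_1^2+x_2^2=m\}=4\sum_{d\mid m}\chi(d).
\end{equation}
We also use the textbook bounds $\prod_{p\le x}(1-1/p)\gg1/\log x$ and
$\sum_{q\le x}\tau(q)\ll x\log x$, valid for $x\ge2$ (see
\cite[Theorems 429 and 320]{HW}).

\section{Passage to a divisor sum}
Let $Y$ be as in Theorem \ref{thm}, and put
\[
L=\log X,\qquad N=X/L,\qquad T=Y/L,
\]
so that $2\le T\le L^\delta$. Fix a real number $M\in[X/2,X]$ and a residue
$n_0\in\{1,2,3,5,6\}$. Let $\calZ$ be the set of integers $n\in(M,M+N]$ with
$n\equiv n_0\pmod 8$ and $R(n;Y)=0$, and put $Z=\card\calZ$. Since $O(L)$ such
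intervals cover $(X/2,X]$, it suffices to prove that
\begin{equation}\label{2.1}
Z\ll NT^{-1}(\log T)^2.
\end{equation}

Let $\calY$ consist of the even integers in $[1,Y]$ if $n_0\in\{1,5\}$, and of the
odd ones otherwise. Write $H=\card\calY$, so that $H\asymp Y$. Put $\kappa=2$ if
$n_0=3$, and $\kappa=1$ otherwise, and define
\[
D=\sqrt{(M-Y^2)/\kappa},\qquad D'=\sqrt{(M+N)/\kappa}.
\]
Then $D\asymp\sqrt X$ and $D'-D\ll N/D$. These choices ensure that whenever
$n\in\calZ$ and $y\in\calY$, we have
\begin{equation}\label{2.2}
n-y^2=\kappa k,\quad\text{where}\quad k\equiv1\ (\mathrm{mod}\ 4)
\quad\text{and}\quad D<\sqrt k\le D'.
\end{equation}
Our substitute for the representation function is
\[
F(n)=\frac1H\sum_{y\in\calY}\lambda(n-y^2),\quad\text{where}\quad
\lambda(m)=\sum_{\substack{d\mid m\\ d\le D}}\chi(d).
\]
It is small on average over the exceptional set.

\begin{lemma}\label{lem:small}
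We have $\sum_{n\in\calZ}|F(n)|\ll N/L$.
\end{lemma}

\begin{proof}
Let $n\in\calZ$ and $y\in\calY$, and write $m=n-y^2=\kappa k$ as in \eqref{2.2}.
Put $\eta=1$ if $k$ is a square, and $\eta=0$ otherwise. As $R(n;Y)=0$, every
solution of $x_1^2+x_2^2=m$ has $x_1x_2=0$. There are at most four such
solutions, and they occur only when $m$ is a square, in which case $m=k$. Thus
\eqref{1.2} gives
\[
0\le\sum_{d\mid k}\chi(d)=\sum_{d\mid m}\chi(d)\le\eta.
\]
Since $k\equiv1\pmod4$, we have $\chi(d)=\chi(k/d)$ for each $d\mid k$. Pairing
$d$ with $k/d$, we find that the sum of $\chi(d)$ over the divisors $d<\sqrt k$
of $k$ has modulus at most $\eta$. Consequently
\[
|\lambda(m)|\le\eta+\card\{d\mid k:D<d<\sqrt k\}
\le\card\{d\mid m:D<d\le D'\}.
\]
For each $y\in\calY$, it follows that
\[
\sum_{n\in\calZ}|\lambda(n-y^2)|\le\sum_{D<d\le D'}\Bigl(\frac Nd+1\Bigr)
\ll\Bigl(\frac ND\Bigr)^2\ll\frac NL,
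\]
and it remains only to average over $y$.
\end{proof}

We next expand $F$ in additive characters. Ramanujan's sum is given by
\begin{equation}\label{2.3}
c_q(m)=\suma e(-am/q),\qquad\text{and}\qquad
\frac1d\sum_{q\mid d}c_q(m)=\mathbf 1_{d\mid m}
\end{equation}
by orthogonality. For $q\le D$, Leibniz's alternating series shows that
\begin{equation}\label{2.4}
\ell_q:=\sum_{j\le D/q}\frac{\chi(j)}j=\frac\pi4+O(q/D).
\end{equation}
Inserting \eqref{2.3} into the definition of $\lambda$ and writing $d=qj$, we
obtain
\begin{equation}\label{2.5}
\lambda(m)=\sum_{q\le D}\frac{\chi(q)}q\,\ell_q\,c_q(m).
\end{equation}
Hence, with $g(\alpha)=H^{-1}\sum_{y\in\calY}e(\alpha y^2)$, we have the identity
\begin{equation}\label{2.6}
F(n)=\sum_{q\le D}\suma\frac{\chi(q)}q\,\ell_q\,g(a/q)\,e(-an/q).
\end{equation}

\section{The singular series}
Put $W=\lceil T\log T\rceil$ and $Q=(W!)^2$. As $2\le T\le L^\delta$ and
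$\delta<1$, we have $\log Q\le2W\log W=o(L)$, and
\begin{equation}\label{3.1}
2\le W\le L,\qquad\log W\ll\log T,\qquad Q\le D.
\end{equation}
We shall compare $F(n)$ with $\frac\pi4\grS(n)$, where
\begin{equation}\label{3.2}
\grS(n)=\frac1Q\sum_{z=1}^Q\sum_{q\mid Q}\frac{\chi(q)}q\,c_q(n-z^2).
\end{equation}
On writing $G(q,a)=q^{-1}\sum_{z=1}^qe(az^2/q)$, this takes a form parallel to
\eqref{2.6}, namely
\begin{equation}\label{3.3}
\grS(n)=\sum_{q\mid Q}\suma\frac{\chi(q)}q\,G(q,a)\,e(-an/q).
\end{equation}
A lower bound is available without evaluating any local factor.

\begin{lemma}\label{lem:series}
For every integer $n$, we have $\grS(n)\gg1/\log T$.
\end{lemma}

\begin{proof}
Since $c_q(m)$ is multiplicative in $q$, the Chinese Remainder Theorem factors
\eqref{3.2} as $\prod_{2<p\le W}\sigma_p$. Here, if $p^h$ is the exact power of
$p$ dividing $Q$, then $\sigma_p$ is the mean over $z$ modulo $p^h$ of
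\[
\sum_{j=0}^h\chi(p)^jp^{-j}c_{p^j}(n-z^2).
\]
Let $\rho_j$ be the proportion of these $z$ for which $p^j\mid n-z^2$. Then
$1=\rho_0\ge\rho_1\ge\dots\ge\rho_h\ge0$, and $\rho_1\le2/p$. By \eqref{2.3}, we
have $p^{-j}c_{p^j}(m)=\mathbf 1_{p^j\mid m}-p^{-1}\mathbf 1_{p^{j-1}\mid m}$ for
$j\ge1$. As $h$ is even and positive, it follows that
\[
\sigma_p=1+\sum_{j=1}^h\chi(p)^j\Bigl(\rho_j-\frac{\rho_{j-1}}p\Bigr)
=\Bigl(1-\frac{\chi(p)}p\Bigr)\sum_{j=0}^{h-1}\chi(p)^j\rho_j+\rho_h.
\]
The last sum over $j$ is at least $1$ when $\chi(p)=1$. When $\chi(p)=-1$, it
equals $(\rho_0-\rho_1)+\dots+(\rho_{h-2}-\rho_{h-1})\ge1-2/p$. In either case,
\[
\sigma_p\ge\Bigl(1+\frac1p\Bigr)\Bigl(1-\frac2p\Bigr)
=\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac2{p(p-1)}\Bigr)>0.
\]
Therefore $\grS(n)\gg\prod_{p\le W}(1-1/p)\gg1/\log W\gg1/\log T$.
\end{proof}

\section{The large sieve argument}
Since $Q\le D$, we may subtract $\frac\pi4$ times \eqref{3.3} from \eqref{2.6} to
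obtain
\begin{equation}\label{4.1}
F(n)-\frac\pi4\grS(n)=\sum_{q\le D}\suma b(q,a)\,e(-an/q),
\end{equation}
where
\[
b(q,a)=\frac{\chi(q)}q
\Bigl(\ell_q\,g(a/q)-\frac\pi4\,\mathbf 1_{q\mid Q}\,G(q,a)\Bigr).
\]
Summing \eqref{4.1} over $\calZ$ introduces the exponential sum
$K(\alpha)=\sum_{n\in\calZ}e(-n\alpha)$. We need one mean square estimate for
$K$, and one for $b$.

\begin{lemma}\label{lem:sieve}
We have
\[
\sum_{q\le D}\suma\frac{|K(a/q)|^2}{N+qD}\ll Z.
\]
\end{lemma}

\begin{proof}
The frequencies of $S(\alpha)=e(\lceil M\rceil\alpha)K(\alpha)$ lie in $[-N,0]$,
so Parseval's identity gives $\int_0^1|S|^2=Z$ and
$\int_0^1|S'|^2\le(2\pi N)^2Z$. Attach to each fraction $a/q$ the interval
$I=[a/q,\,a/q+(N+qD)^{-1}]$. Every other fraction in the sum is at distance at
least $1/(qD)$ from $a/q$ modulo $1$, so these intervals are disjoint modulo $1$.
For $\beta\in I$ we have
\[
|K(a/q)|^2=|S(a/q)|^2\le|S(\beta)|^2+2\int_I|SS'|\dd\alpha.
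\]
Integrate over $\beta\in I$, note that $I$ has length at most $1/N$, and add over
the fractions. By Cauchy's inequality, the sum in the lemma is at most
\[
\int_0^1|S|^2\dd\alpha+\frac2N\int_0^1|SS'|\dd\alpha\le(1+4\pi)Z.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:coeff}
We have
\[
\sum_{q\le D}\suma(N+qD)|b(q,a)|^2\ll N/T.
\]
\end{lemma}

\begin{proof}
Only odd $q$ contribute. Suppose first that $q\le W$, so that $q\mid Q$ and
$qD\le N$. Any $q$ consecutive members of $\calY$ form a complete residue system
modulo $q$, whence $g(a/q)=G(q,a)+O(q/Y)$. Together with \eqref{2.4}, this gives
$b(q,a)\ll1/Y$. Since $W\le L$, these terms contribute
$O(NW^2/Y^2)=O(N/T^2)$.

Now let $q>W$. If $y_1>y_2$ lie in $\calY$ and $q\mid y_1^2-y_2^2$, then $q$ has a
factorisation $q=uv$ with $u\mid y_1-y_2$ and $v\mid y_1+y_2$. Each factorisation
accounts for at most $(Y/u)(2Y/v)=2Y^2/q$ such pairs. By orthogonality,
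therefore,
\[
\sum_{a=1}^q|g(a/q)|^2\le\frac q{H^2}\Bigl(H+\frac{4\tau(q)Y^2}q\Bigr)
\ll\frac qY+\tau(q).
\]
Also, as $q$ is odd, the substitution $s=z_1-z_2$, $t=z_1+z_2$ shows that
\[
|G(q,a)|^2=q^{-2}\sum_{s=1}^q\sum_{t=1}^qe(ast/q)=1/q
\]
when $(a,q)=1$. Since $\ell_q\ll1$, we deduce that
\[
\suma|b(q,a)|^2\ll\frac1q\Bigl(\frac1Y+\frac{\tau(q)}q\Bigr).
\]
By partial summation, the terms with $q>W$ thus contribute
\[
\ll\sum_{W<q\le D}\Bigl(\frac Nq+D\Bigr)\Bigl(\frac1Y+\frac{\tau(q)}q\Bigr)
\ll\frac{NL+D^2}Y+\frac{N\log W}W+DL^2.
\]
The first term on the right is $O(N/T)$ because $D^2\le X=NL$. The second is
$O(N/T)$ by \eqref{3.1} and the choice of $W$, and the third is at most
$X^{1/2}L^2\ll N/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Sum \eqref{4.1} over $n\in\calZ$. By Cauchy's inequality and Lemmas
\ref{lem:sieve} and \ref{lem:coeff},
\[
\sum_{n\in\calZ}\Bigl(F(n)-\frac\pi4\grS(n)\Bigr)
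=\sum_{q\le D}\suma b(q,a)K(a/q)\ll(ZN/T)^{1/2}.
\]
Lemmas \ref{lem:small} and \ref{lem:series} now give
\[
\frac Z{\log T}\ll\sum_{n\in\calZ}\grS(n)
\ll\frac NL+\Bigl(\frac{ZN}T\Bigr)^{1/2},
\]
and hence $Z\ll NL^{-1}\log T+NT^{-1}(\log T)^2$. As $2\le T\le L$, this proves
\eqref{2.1}, and with it the theorem.
\end{proof}

\end{document}
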